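\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}

\title{Failure of asymptotic optimality for first-fit\\ dynamic storage allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-fit storage on the half-line, with Poisson arrivals, exponential holding times and
i.i.d.\ item sizes, is studied in steady state as the arrival rate grows. Coffman, Kadota
and Shepp conjectured in 1985 that the ratio of expected empty space to expected occupied
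space tends to zero. The main results are a size distribution with finite mean, supported on
the powers of two, for which this ratio is unbounded, and a proof that the ratio tends to
zero at a polynomial rate whenever the sizes are finitely many powers of two.

\medskip\noindent{\bf AMS subject classifications:} 60K25, 60K30, 68M20

\medskip\noindent{\bf Keywords:} dynamic storage allocation, first fit, fragmentation,
infinite-server queue, measure-valued Skorohod map, records
\end{abstract}

\section{Introduction}

This paper disproves the conjecture of Coffman, Kadota and Shepp \cite{CKS2} that
{\it first fit} is asymptotically optimal for dynamic storage allocation. In their model,
items with i.i.d.\ sizes arrive at rate $r$. Each is stored in the leftmost vacant interval of
the half-line that can hold it, and stays there for an exponential time of mean one. Let $V$
be the total size of the items present in steady state, and $R$ the right end of the last
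one. The conjecture is that
\begin{equation}\label{conj}
\frac{\E R-\E V}{\E V}\to0\qquad\text{as } r\to\infty .
\end{equation}
We construct a size distribution with finite mean for which the upper limit of this ratio is
infinite. We also prove \eqref{conj} for every distribution supported on finitely many powers
of two.

For items of a single size, \eqref{conj} was proved in \cite{CKS1}, and Aldous \cite{Ald}
described the fine asymptotics of the empty space. For variable sizes, the conjecture was
supported in \cite{CKS2} by simulation. Coffman and Leighton \cite{CL} obtained small waste
with a different placement rule. In the worst case, first fit can lose a logarithmic factor
\cite{Rob,LNO}, but the examples use arrivals and departures chosen by an adversary.

The closest work is that of Ernst, Stolyar and Wang \cite{ESW}. They consider sizes that form
a finite sequence, or a sequence increasing to infinity, with finite mean. They show that the
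steady-state configuration, scaled down by $r$, converges to one in which the items are sorted
by size with no gaps. This is a different form of optimality. It does not locate the last
item, since $o(r)$ items may be spread over a long stretch. Our counterexample belongs to the
class treated in \cite{ESW}, so the two forms are not equivalent. To our knowledge, \eqref{conj}
itself was not known for any distribution with more than one size.

Our description of first fit resembles the treatment of the many-server earliest-deadline-first queue by Atar,
Biswas and Kaspi \cite{ABK}, based on the measure-valued Skorohod map of \cite{ABKR}. There a
priority rule is described level by level. The mass below each level solves a one-dimensional
reflection problem, whose input depends on the solution. No frontier separating the two
populations is assumed to exist. We take the address as the priority. The room available to
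the left of each address is then a reflected process, and the overflow past that address is its
regulator. This suits the present problem, in which the decisive events are those where
different sizes fail to stay separated. We use the complementarity relation \eqref{comp} throughout, but no theorem of
\cite{ABK,ABKR} is needed.

Let us explain the source of the waste. Suppose that a huge item arrives and is placed at $R$.
If many ordinary items overflow past it, they keep $R$ large for a time of order $\log r$ after
it has left. With a single ordinary size, such an overflow requires the number of items to break
its record over the last $\log r$ units of time. This has probability of order $1/\log r$, and
the two factors cancel. Now take two sizes, the smaller having the larger fluctuations in
volume. Whenever the smaller items break their record, they fill all the room that the larger
items had in reserve. If this happened $k$ units of time ago, the larger items overflow with
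probability of order $1/k$. Summing over $k$ yields an extra factor $\log\log r$. It is enough to
produce a counterexample, because the tail of a convergent mean can decay arbitrarily slowly.

There are two main difficulties. First, the construction is carried out in stages, and the sizes
introduced at earlier stages reappear later at rates of order $r$. We need a polynomial bound on
the space they waste, which has to hold in the presence of the new sizes. The counting of items and
holes used for this is in the spirit of \cite{ESW}; the rate comes from a quadratic balance and
from the coalescence of gaps. Second, the few stray items that remain can still block large
slots, and could thereby mask the fluctuations on which the mechanism depends. We add an
auxiliary size that prevents this.

As a byproduct of the first step we obtain the positive result mentioned above. The counterexample
concerns expectations, as does the conjecture, and it uses unbounded sizes. We do not decide
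\eqref{conj} for general bounded distributions, nor whether $R/r$ converges in probability.

The paper is organized as follows. Section \ref{sec-model} describes the model and its
representation by levels. Section \ref{sec-main} states the results. Section \ref{sec-bulk} bounds
the waste of finitely many sizes. Section \ref{sec-loss} introduces the new sizes and bounds the
number of blocked slots. Section \ref{sec-over} estimates the overflow and completes the
construction.

\medskip\noindent{\bf Notation.}
Intervals of addresses are half-open and have integer endpoints, and $|I|$ is the length of $I$.
Processes are right-continuous, so the configuration at an arrival time includes the new item.
The positive constants $c,C$ may change from line to line and depend only on the measure $\mu$ of
Assumption \ref{A1}. All estimates are for $r$ large. An event holds {\it with overwhelming
probability} (w.o.p.) if its complement has probability $O(r^{-p})$ for every $p$. Standard
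Poisson tail bounds are used without comment. Throughout, $T=3\log r$.

\section{Model and state dynamics}\label{sec-model}

\subsection{Model description}

Let $\Lambda$ be a finite measure on the positive integers with finite first moment. Items of size
$s$ arrive according to independent Poisson processes of rates $\Lambda\{s\}$, indexed by the whole
time axis. Holding times are independent and exponential with mean one. An arriving item of size
$s$ is placed in the leftmost free interval $[p,p+s)\subset[0,\infty)$ and is never moved. The model
of the introduction is $\Lambda=r\pi$, where $\pi$ is the size distribution.

The number of items present is an $M/M/\infty$ process, so the system is empty at arbitrarily remote
past times. Starting from the last such time defines the stationary configuration. Let $V(t)$ be the
total size of the items present, and $R(t)$ the right end of the last one, with $R(t)=0$ if there is
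none. Then $\E V=\int s\,\Lambda(ds)$ and $R\ge V$. Also, $R(t)$ is at most the total size of the
arrivals since the system was last empty, and therefore $\E R<\infty$.

The interval $[R(t),\infty)$ is the {\it tail}. The other maximal free intervals are {\it holes}.
Let $\calF_t$ be generated by the arrivals, sizes and departures up to time $t$. At any stopping
time, the residual holding times are independent and exponential. We use two consequences of
stationarity.
\begin{itemize}
\item[(L)] For any set of pairs (size, address), the mean number of items present in the set equals
the rate of placements in it, and also the rate of departures from it. The same holds when items are
weighted by size. This is Little's law.
\item[(B)] For a bounded function of the configuration, the mean rates of increase and decrease are
equal.
\end{itemize}

\subsection{Representation in terms of the room below each level}

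For a bounded interval $J$, a {\it $J$-hole} is a maximal free subinterval of $J$. The {\it room} in
$J$ for size $a$ is
\[
F^a(J)=\sum_{I\text{ a $J$-hole}}\lfloor |I|/a\rfloor .
\]
First fit gives the complementarity relation
\begin{equation}\label{comp}
\text{an item of size at most $a$ is placed inside $[0,x)$ whenever } F^a([0,x))>0 .
\end{equation}
Equivalently, when an item of size $s$ is placed at $p$, no free interval of length $s$ lies in $[0,p)$.

If all sizes equal one, then for each $x$ the process $F^1([0,x))$ is the Skorohod reflection of the
departures from $[0,x)$ minus all arrivals. Its regulator counts the items placed beyond $x$. This is
the level-by-level form used in \cite{ABK,ABKR}. With several sizes the balance has additional terms,
which we now list.

\begin{lemma}\label{lem-room}
An item contained in $J$ whose size is $ja$, with $j$ an integer, lowers $F^a(J)$ by exactly $j$ when it
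is placed. It raises $F^a(J)$ by $j$ or $j+1$ when it departs. An item of size less than $a$ lowers
$F^a(J)$ by at most one when it is placed, and raises it by at most two when it departs.
\end{lemma}

\begin{proof}
A placement removes an initial segment of one $J$-hole. A departure joins the item's interval to at most
two adjacent $J$-holes. The claims follow by considering lengths modulo $a$.
\end{proof}

A densely filled region remains blocked for some time, in the following sense.

\begin{lemma}\label{lem-dense}
Let $s$ be a stopping time and $I$ an $\calF_s$-measurable interval. Suppose that at time $s$ the interval
$I$ meets only items of size at most $a$, and contains no free interval of length $a$. Then the conditional
probability that no item contained in $I$ stays until time $s+t$ is at most
$\exp\{-e^{-t}(|I|/(2a)-2)\}$.
\end{lemma}

\begin{proof}
At least $|I|/(2a)-2$ items are contained in $I$, and they stay independently with probability $e^{-t}$.
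\end{proof}

\section{Main results}\label{sec-main}

\subsection{Assumptions}

The following two assumptions describe one stage of the construction.

\begin{assumption}\label{A1}
The measure $\mu$ has finitely many atoms $\alpha_1<\dots<\alpha_k$, all of them powers of two, with masses
$p_1,\dots,p_k>0$. {\it Bulk items} of type $i$ have size $\alpha_i$ and arrive at rate $p_ir$.
\end{assumption}

We write $\alpha=\alpha_k$, $m=\sum_ip_i\alpha_i$ and $x_*=\lfloor mr\rfloor$.

\begin{assumption}\label{A2}
All other items, called {\it extra items}, have finitely many sizes, each at least $r^{0.99}$. Their total
arrival rate is at most $r^{0.01}$.
\end{assumption}

The extra sizes and rates may depend on $r$, and there need not be any extra items.

\subsection{Statement of results}

Our first main result is that \eqref{conj} is false.

\begin{theorem}\label{thm-neg}
There is a probability distribution $\pi$ on $\{1,2,4,\dots\}$ with finite mean such that, for
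$\Lambda=r\pi$,
\[
\limsup_{r\to\infty}\frac{\E R-\E V}{\E V}=\infty .
\]
\end{theorem}

The second shows that it holds for every truncation of such a distribution.

\begin{theorem}\label{thm-pos}
Let $\Lambda=r\mu$ with $\mu$ as in Assumption \ref{A1}. Then $\E R-\E V\le Cr^{1-c}$.
\end{theorem}

Both theorems use the next proposition.

\begin{proposition}\label{prop-bulk}
Let Assumptions \ref{A1} and \ref{A2} hold, and set $\kappa=5^{-k}/20$. The mean total size of the bulk items
that meet $[x_*,\infty)$ is at most $Cr^{1-\kappa}$.
\end{proposition}

For an integer $M$, consider the stationary system with one more item, of size $M$, added at time $0$. This
item has an independent exponential holding time. Let $R^M(u)$, $u\ge0$, be the right end of the last item in
the resulting system.

\begin{proposition}\label{prop-amp}
Let Assumption \ref{A1} hold. For all large $r$ one can choose extra items satisfying Assumption \ref{A2}, whose
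sizes are powers of two and whose mean total size is at most $r^{1-c}$, such that
\[
\int_0^T\p\big(R^M(u)\ge M\big)\,du\ge c\log\log r\qquad\text{for all } M\ge rT+1 .
\]
\end{proposition}

Proposition \ref{prop-bulk} and Theorem \ref{thm-pos} are proved in Section \ref{sec-bulk}. Sections
\ref{sec-loss} and \ref{sec-over} are devoted to Proposition \ref{prop-amp}, from which Theorem \ref{thm-neg} is
deduced at the end of Section \ref{sec-over}.

\section{Filling of the initial segment}\label{sec-bulk}

Assumptions \ref{A1} and \ref{A2} are in force in this section. We first show that extra items are expelled from
most of $[0,x_*)$. We then treat the bulk types one at a time.

\subsection{Expulsion of the extra items}

\begin{lemma}\label{lem-expel}
The mean number of extra items that meet $[0,mr-r^{0.99}/2)$ is at most $r^{-1/2}$.
\end{lemma}

\begin{proof}
Set
\[
\delta=r^{-0.01},\quad y_0=mr-\delta r/2,\quad y_1=\lfloor mr-\delta r/4\rfloor,\quad
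\theta=\log(16m/\delta),\quad \ell=\lceil r^{0.05}\rceil .
\]
Let $q(t)$ be the left end of the first extra item, with $q(t)=\infty$ if there is none, and let
$\beta=\p(q(0)<y_0)$. At most $Cr^{0.01}$ extra items can meet $[0,y_0)$, so it suffices to prove that
$\beta\le r^{-3/4}$.

{\it Step 1: the region filled by the bulk recedes slowly.}
For a time interval $I$, let $O(I)$ be the total size of the bulk items that arrive during $I$ and are placed with
right end beyond $y_1$. The bulk items that arrive in $(0,\theta]$ and are present at time $\theta$ have mean total
size $mr-\delta r/16$. Hence, w.o.p.,
\begin{equation}\label{over}
O((0,\theta])\ge\delta r/8 .
\end{equation}
Let $z(t)$ be the largest $z\le y_1-\alpha$ such that $[0,z)$ meets no extra item and contains no free interval of
length $\alpha$. Let $Z_0$ and $Z_1$ be the maxima of $z(t)$ over the arrival times in $(-\theta,0]$ and in
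$(0,\theta]$, respectively, with $\max\emptyset=0$. They have the same law.

Since $e^{-2\theta}\ell\ge cr^{0.03}$, Lemma \ref{lem-dense} and a union bound over arrival times and intervals show
that, w.o.p., every interval of length $\ell$ in $[0,Z_0)$ contains a bulk item that stays throughout $[0,\theta]$.
On this event, $q\ge Z_0-\ell$ on $[0,\theta]$. By \eqref{comp}, $z(t)\ge Z_0-\ell$ at any arrival counted in
\eqref{over}. Therefore
\begin{equation}\label{recede}
\E(Z_1-Z_0)^+=\E(Z_1-Z_0)^-\le\ell+1 .
\end{equation}

{\it Step 2: the overflow is often large.}
Set $\Delta=\theta/\lceil\theta r^{0.05}\rceil$ and $G=\delta r\Delta/(16\theta)$. Divide $(0,\theta]$ into intervals
$I$ of length $\Delta$. W.o.p.\ each has $O(I)\le2mr\Delta$. By \eqref{over}, at least $\delta/(32m\Delta)$ of them then
have $O(I)\ge G$. With probability at least $\beta e^{-\theta-\Delta}\ge c\delta\beta$, we have $q<y_0$ throughout
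$[-\Delta,\theta]$. Summing over the intervals and using stationarity gives
\begin{equation}\label{often}
\p\big(q(0)<y_0,\ O((\Delta,2\Delta])\ge G\big)\ge c\delta^2\beta/\theta-r^{-10}.
\end{equation}

{\it Step 3: the region advances when the first extra item leaves.}
Suppose that $q(0)<y_0$. Let $x$ be the right end of the last bulk item to the left of $q(0)$, or $x=0$ if there is
none. Let $A$ be the event that this bulk item stays, and no extra item arrives, during $(0,2\Delta]$. Given $\calF_0$,
the event $A$ fails with probability at most $Cr^{-0.04}$. On $A$, the evolution in $[0,x)$ does not depend on anything
to the right of $x$.

Let $A'$ be the event that $q(0)<y_0$, that $A$ occurs, and that the bulk items arriving in $(\Delta,2\Delta]$ and placed
outside $[0,x)$ have total size at least $G$. As $r^{-0.04}=o(\delta^2/\theta)$, the lower bound \eqref{often} also holds
for $\p(A')$, with a smaller $c$. Moreover, $A'$ is independent of the residual holding time of the first extra item.
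That item leaves by time $\Delta$ with probability at least $\Delta/2$.

Suppose that both events occur. W.o.p.\ the bulk items that both arrive and leave in $(0,2\Delta]$ have total size at
most $Cr\Delta^2\le G/2$. So one of the arrivals in $(\Delta,2\Delta]$ is placed at or beyond $x+G/2-\alpha$. At that time
no extra item meets $[0,x+G)$, because $G\le r^{0.99}$. By \eqref{comp},
\[
Z_1\ge\min(x+G/2-\alpha,\ y_1-\alpha).
\]
By Step 1, w.o.p.\ $x\ge Z_0-2\ell$ and $Z_0\le y_0+\ell$. Thus $Z_1-Z_0\ge G/4$. Comparison with \eqref{recede} gives
\[
\beta\le\frac{C\ell\theta}{G\Delta\delta^2}+r^{-1}\le r^{-3/4}.\qedhere
\]
\end{proof}

\subsection{Induction on the bulk types}

For $0\le i\le k$, set $x_i=\lfloor r\sum_{j\le i}p_j\alpha_j\rfloor$ and $\kappa_i=5^{-i}/20$. Let $U_i$ be the length of
the part of $[0,x_i)$ that is not covered by bulk items of types at most $i$.

\begin{lemma}\label{lem-induct}
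We have $\E U_i\le Cr^{1-\kappa_i}$ for $0\le i\le k$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. Assume the bound for $i-1$, and set
\[
w=r^{1-\kappa_{i-1}},\quad \delta=r^{-\kappa_i},\quad a=\alpha_i,\quad \lambda=p_ir,\quad
Z=[x_{i-1},x_i-\lceil\delta r\rceil).
\]
Call an item {\it regular} if it is a bulk item of size at least $a$ contained in $Z$. Its size is then a multiple of $a$.
Let $N$ be the number of regular items, $S$ their total size, and $b$ the number of them that are larger than $a$. Let
$F=F^a(Z)$, and let $h\le F$ be the number of $Z$-holes of length at least $a$. These quantities are all at most $Cr$, and
\begin{equation}\label{drift}
S/a\le\lambda-c\delta r .
\end{equation}

An {\it irregular event} is the placement or departure of a nonregular item that meets $Z$, or the placement of a type $i$
item that meets $[0,x_{i-1})$. By \eqref{comp}, when $F>0$ every type $i$ arrival is a regular placement or an irregular
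event.

The items of types below $i$ have mean total size $x_{i-1}+O(1)$. By the induction hypothesis, the mean number of them that
meet $Z$ is at most $Cw$. So is the mean number of type $i$ items that meet $[0,x_{i-1})$. At most two items straddle the
ends of $Z$. By (L) and Lemma \ref{lem-expel}, irregular events have rate at most $Cw$, and those involving extra items have
rate at most $2r^{-1/2}$. Each irregular event changes $N,S,b,h,F$ by $O(1)$, except that an extra item may change $F$ by
$O(r)$. Hence irregular events contribute at most $Cw$ to the mean rate of change of these quantities, and at most $Crw$ to
that of $F^2$ and $bF$.

{\it Step 1: the room is small.}
By Lemma \ref{lem-room}, regular placements leave $S/a+F$ unchanged, and regular departures raise it by $0$ or $1$. By (B),
those that raise it have rate at most $Cw$. Apply (B) to $F^2$, and discard the negative contribution of the placements larger
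than $a$. This gives
\[
0\le2\E[F(S/a-\lambda)]+Crw .
\]
In view of \eqref{drift},
\begin{equation}\label{Fsmall}
\E F\le Cw/\delta .
\end{equation}

{\it Step 2: larger items are few.}
A regular departure raises $bF$ by at most $b$ times the increase of $F$. A regular placement of type $i$ lowers $bF$ by $b$. A
larger regular placement raises it by at most $F$. Thus (B) gives
\[
0\le\E\big[b\,(S/a-\lambda\ind_{\{F>0\}})\big]+Cr(w+\E F),
\]
and by \eqref{drift} and \eqref{Fsmall},
\begin{equation}\label{blower}
\E[b\ind_{\{F=0\}}]\ge c\delta\,\E b-Cw/\delta .
\end{equation}

Call a regular placement a {\it split} if it leaves at least $a$ free units in the $Z$-hole it uses. Splits raise $N+h$ by one,
and other regular placements leave it unchanged. A regular departure lowers $N+h$ by the number of adjacent $Z$-holes of length
at least $a$. By (B), splits have rate at most $2\E h+Cw\le Cw/\delta$.

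On the other hand, suppose that a regular item larger than $a$ departs while $F=0$. Then exactly one $Z$-hole has length at least
$a$, and its length is at least $2a$. Arrivals, together with departures of items meeting $Z$, have total intensity at most $Cr$.
With probability at least $c$, the next of these events is a type $i$ arrival, and this is a split or an irregular event. Hence
$\E[b\ind_{\{F=0\}}]\le Cw/\delta$. Together with \eqref{blower}, this gives
\begin{equation}\label{bsmall}
\E b\le Cw/\delta^2 .
\end{equation}

{\it Step 3: gaps coalesce.}
Let $e_1<\dots<e_g$ be the right ends of the $Z$-holes whose lengths are not multiples of $a$. Set $d_l=(e_{l+1}-e_l)/a$ and
$K=1/\delta$, and define
\[
\varphi(d)=K^2-((K-d)^+)^2,\qquad \Phi=\sum_{l<g}\varphi(d_l).
\]
The function $\varphi$ is concave and nondecreasing, with $\varphi(0)=0$. So deleting one of the points $e_l$ cannot increase
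$\Phi$. Any single event alters $O(1)$ points, and so changes $\Phi$ by at most $CK^2$. The only regular event that alters the
points is the departure of an item that starts at some $e_l$.

Call $e_l$ {\it mobile} if a regular item of size $a$ starts there and is not directly followed by a $Z$-hole of length at least
$a$. The mean number of other points is at most $\E b+\E h+Cw\le Cw/\delta^2$. When the item at a mobile point $e_l$ departs, there
are two cases. If no $Z$-hole follows it, then $e_l$ moves to $e_l+a$. Otherwise $e_l$ is deleted, possibly together with
$e_{l+1}$. In both cases the new value of $\Phi$ is at most the one obtained by moving $e_l$ to $e_l+a$.

If $e_l$ and $e_{l+1}$ are both mobile, then $d_l\ge1$. The term $\varphi(d_l)$ then contributes to the resulting upper bound on
the drift the amount
\[
\varphi(d_l+1)+\varphi(d_l-1)-2\varphi(d_l)\le-2\ind_{\{d_l\le K-1\}} .
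\]
All other contributions come from nonmobile points, their neighbors, and irregular events. By (B),
\[
\E\,\#\{l:d_l\le K-1\}\le CK^2w/\delta^2 .
\]
At most $Cr/K$ of the $d_l$ exceed $K-1$. Hence $\E g\le C\delta r+Cw/\delta^4$.

Finally, the free part of $Z$ has length at most $a(F+g)$. The nonregular items cover a part of $Z$ of mean length at most $Cw$.
Consequently,
\[
\E U_i\le\E U_{i-1}+\lceil\delta r\rceil+a\E(F+g)+\alpha\E b+Cw\le C\delta r,
\]
where we used $w/\delta^4=\delta r$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop-bulk}.}
The bulk items have mean total size $mr$. By Lemma \ref{lem-induct} with $i=k$, they cover all of $[0,x_*)$ except for a mean length
of at most $Cr^{1-\kappa}$. At most one of them straddles $x_*$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm-pos}.}
Let $K(s)$ be the number of items that meet $[x_*,\infty)$ at time $s$. By \eqref{comp}, an item placed at time $s$ has right end at
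most $x_*+2\alpha(K(s)+1)$. For $s\in[-T,0]$, $K(s)$ is at most the number of items that meet $[x_*,\infty)$ at some time in $[-T,0]$.
By (L) and Proposition \ref{prop-bulk}, this number has mean at most $CTr^{1-\kappa}$. The sum of $K(s)+1$ over the items that arrived
at times $s<-T$ and are present at time $0$ has mean at most $Cr^2e^{-T}$. Hence $\E R\le mr+CTr^{1-\kappa}$. \qed

\section{Loss of room caused by small items}\label{sec-loss}

We now specify the extra items of Proposition \ref{prop-amp}. Let $n=r^{\kappa/100}$ and $n_2=n^{0.01}$. There are three classes. The
size of each is a power of two within a factor of two of the value shown:
\begin{center}
\begin{tabular}{c|ccc}
class & 0 & 1 & 2\\ \hline
size & $L_0\approx rn^{-5}$ & $L_1\approx rn^{-2}$ & $L_2\approx rn^{-1.54}$\\
arrival rate & $n$ & $n$ & $n_2$
\end{tabular}
\end{center}
Assumption \ref{A2} holds, and the extra items have mean total size at most $Cr/n$. Note that $n_2L_2$ is of order $n^{0.47}L_1$, which is
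small compared with the fluctuations $n^{1/2}L_1$ of class 1. Let $N_j(t)$ be the number of class $j$ items present.

Classes 1 and 2 produce the mechanism described in the introduction, and class 0 is the auxiliary class. We call bulk items and class 0
items {\it small}. Items of classes 1 and 2 are {\it large}; their sizes are multiples of $L_1$.

\subsection{Preliminary estimates}

Set $Y=\lceil rT\rceil$, $\ell_0=L_0/(100\alpha)$ and $\calN=10n_2T$. We refer to the time interval $[-4T,T]$ as the {\it window}. Let
$\calG$ be the event that the following conditions hold.
\begin{itemize}
\item[(G1)] Every item present at a time $t$ in the window arrived after $t-T$.
\item[(G2)] At most $20nT$ extra items, and at most $\calN$ class 2 items, are present at some time in the window. Also,
$N_1\le n+T\sqrt n$ throughout the window.
\item[(G3)] The bulk items that meet $[x_*,\infty)$ at some time in the window have total size at most $\ell_0$. At each time in the window,
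the part of $[0,x_*)$ not covered by bulk items has length at most $\ell_0$.
\item[(G4)] $R\le Y/2$ throughout the window.
\end{itemize}

\begin{lemma}\label{lem-good}
We have $\p(\calG^c)\le n^{-90}$.
\end{lemma}

\begin{proof}
Condition (G1) fails with probability at most $CrTe^{-T}$, even on the longer interval $[-6T,T]$. Condition (G2) holds w.o.p.

The total size in (G3) has mean at most $CTrn^{-100}$, by (L) and Proposition \ref{prop-bulk}. It therefore exceeds $\ell_0/2$ with probability
at most $CTn^{-95}$. W.o.p.\ the total size of all bulk items stays within $r^{0.6}$ of $mr$ throughout the window. These two facts give (G3).

W.o.p., throughout $[-6T,T]$ the number of items and their total size are at most $Cr$, and there are at most $4n$ extra items. By \eqref{comp},
a bulk item is then placed below $Cr$. An extra item is placed within distance $CnL_2\le r$ to the right of the last bulk item, or before it.
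Applying (G1) twice gives (G4).
\end{proof}

Define
\[
P(t)=F^{L_1}([0,Y))+\sum_{I\text{ a large item}}\big\lfloor|I\cap[0,Y)|/L_1\big\rfloor .
\]
This is the number of slots of length $L_1$ that are either free or used by large items. The placement of a large item does not change $P$. A
departure raises $P$ by $0$, $1$ or $2$. The placement of a small item lowers $P$ by $0$ or $1$, and in the latter case we call it an
{\it intrusion}. The aim of this section is to show that $P$ moves much less than $N_1$.

\begin{proposition}\label{prop-loss}
With probability at least $1-n^{-0.05}$, the upward jumps of $P$ in the window sum to at most $n^{0.4}$.
\end{proposition}

Let $\zeta$ be the first time $t$ in the window at which one of (G1)--(G4), imposed only up to time $t$, fails. It is a stopping time, and
$\zeta=\infty$ on $\calG$. Until the proof of Proposition \ref{prop-loss}, all times are in $[0,1]$ and precede $\zeta$, and ``hole'' means
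$[0,Y)$-hole.

\begin{lemma}\label{lem-cluster}
\begin{itemize}
\item[(i)] At most $CnT$ holes have length at least $L_0/3$.
\item[(ii)] If $[0,x)$ contains no free interval of length $L_0$, then the part of $[x_*,x)$ not covered by large items has length at most $L_1/10$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a bulk item that meets $[x_*,\infty)$. When it was placed, all holes to its left were shorter than $\alpha$. By (G1) and (G3), it lies
within distance $L_0/10$ of $x_*$, or of the right end of an extra item present at that time. By (G2), all such bulk items lie in a union of at most
$CnT$ intervals of length $L_0/5$, which we call clusters.

A hole of length at least $L_0/3$ is not contained in $[0,x_*)$, by (G3). It therefore ends at $Y$, at an extra item, or in a cluster. No two such
holes end in the same cluster. This proves (i).

The set in (ii) is covered by the clusters, the class 0 items, and at most $CnT$ free intervals shorter than $L_0$. Its length is at most
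$CnTL_0\le L_1/10$.
\end{proof}

\subsection{Counting the intrusions}

Consider an intrusion by an item of size $a$ into the hole $[p,q)$. Then $q-p\ge L_1$, so $p\ge x_*-\ell_0$ by (G3). Also,
\begin{equation}\label{rem}
(q-p-a)\bmod L_1\in[L_1-L_0,L_1).
\end{equation}
The {\it guards} of the intrusion are the intruding item and, if $q<Y$, the item that starts at $q$. A {\it break} is the departure of a guard of the
most recent intrusion. Breaks have intensity at most two.

\begin{lemma}\label{lem-chain}
Suppose that consecutive intrusions occur at times $s<s'$, into the holes $[p,q)$ and $[p',q')$, with no break between them. Then $q'<q$. Moreover, every
subinterval of $[p',q')$ of length $L_1$ meets a large item that departed during $(s,s')$.
\end{lemma}

\begin{proof}
An item placed in $[p,q)$ during $(s,s')$ starts at the right end of another item in $[p,q)$, its predecessor. Following predecessors leads back to the
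intruder. So, if $f$ is the right end of such an item, $[p+a,f)$ is tiled by items placed after time $s$. By (G2) and (G3), the small ones among them
have total length at most $L_1/10$.

Let $f$ be the right end of the last item before $q$ at some time in $[s,s')$. By \eqref{rem} and the tiling, $(q-f)\bmod L_1\ge L_1/2$. Every small item
fits in the hole $[f,q)$, so none is placed beyond it. Placing a small item in this hole is not an intrusion. Thus the hole $[p',q')$ lies to the left of
the value of $f$ just before $s'$, and $q'<q$.

By \eqref{comp} and Lemma \ref{lem-cluster}(ii), at time $s$ large items cover all of $[x_*-\ell_0,p)$ except for a length of at most $L_1/10+\ell_0$. By the
tiling, all of $[p,f)$ except for a length of at most $L_1/10+L_0$ is covered by a large item at some time in $(s,s')$. So every subinterval of $[p',q')$ of
length $L_1$ meets a large item that was present at some time in $[s,s')$. That item has left by time $s'$.
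\end{proof}

Set $x=\lceil n^{2/3}\rceil$ and $X=x_*+xL_1$. An intrusion into $[p,q)$ is {\it near} if $p<X$, and {\it far} otherwise.

\begin{lemma}\label{lem-near}
The mean number of near intrusions is at most $Cn^{1/3}$.
\end{lemma}

\begin{proof}
We use the block argument familiar from bounds on longest monotone subsequences. Give each intrusion the mark $y=\min(q,X+L_1)$. For a near intrusion,
$[y-L_1,y)\subset[p,q)$. Divide $[x_*,X+L_1]$ into at most $\sqrt x+2$ blocks of length at most $\sqrt x\,L_1$.

By Lemma \ref{lem-chain}, the marks are nonincreasing between breaks. Hence the mean number of intrusions that come first in $[0,1]$, come first after a break,
or have their mark in a different block from the previous mark, is at most $C\sqrt x$.

Before any other near intrusion, and after the preceding intrusion, a large item departs from within distance $L_1$ of the block containing the most recent mark.
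This also follows from Lemma \ref{lem-chain}. Such departures have intensity at most $C\sqrt x$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem-far}
The mean number of far intrusions is at most $Cn^{1/3}T^3$.
\end{lemma}

\begin{proof}
A {\it significant event} is the arrival or departure of an extra item, or the departure of a bulk item adjacent to a hole of length at least $L_0/3$. By (G2) and
Lemma \ref{lem-cluster}(i), significant events have intensity at most $CnT$. In their absence, no hole of length at least $L_0/3$ grows, and no new hole of length at
least $L_0$ appears.

There is no further intrusion between an intrusion and the next significant event. Indeed, the holes to the left of the intruder stay shorter than $L_0$. The hole left
by the intrusion shrinks by at most $2\ell_0$, by (G3). By \eqref{rem}, it can take any bulk item without an intrusion.

Start a {\it trial} at each far intrusion that occurs when no trial is in progress, and end it at the third subsequent significant event. Each trial includes at most four
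intrusions. At its start, $[0,X)$ contains no free interval of length $L_0$, by \eqref{comp}. Class 2 items have total size at most $\calN L_2=o(xL_1)$. By Lemma
\ref{lem-cluster}(ii), at least $x/2$ class 1 items are contained in $[x_*,X-L_0)$.

Call the trial {\it successful} if its first significant event is the departure of one of these items and the next two are class 0 arrivals. Also call it successful if time
$\min(\zeta,1)$ is reached before this pattern is violated. Given the past, a trial is successful with probability at least
\[
\frac{cx}{nT}\Big(\frac cT\Big)^2\ge cn^{-1/3}T^{-3}.
\]

When the pattern is completed, the departure has created a hole with length in $[L_1,L_1+2L_0)$ and right end at most $X$. It is the first hole of length at least $L_0$, so
both class 0 items are placed in it. Its length then falls below $L_1$. Thus an intrusion with $q\le X$ has occurred, and by Lemma \ref{lem-chain} a break must precede the
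next far intrusion.

It follows that the number of successful trials exceeds the number of breaks by at most two. Its mean is therefore at most four, and the mean number of trials is at most
$Cn^{1/3}T^3$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop-loss}.}
An upward jump of $P$ requires the departure of a large item meeting $[0,Y)$, or of a small item adjacent to a $[0,Y)$-hole of length at least $L_1/3$. In every configuration
these departures have intensity at most $CY/L_1\le Cn^2T$. The number of intrusions in $[0,1]$ is at most $Y/L_1$ plus the sum of the upward jumps. So its second moment is at
most $Cn^4T^2$.

By Lemma \ref{lem-good} and the Cauchy--Schwarz inequality, $\calG^c$ contributes $o(1)$ to the mean number of intrusions in $[0,1]$. By Lemmas \ref{lem-near} and \ref{lem-far},
intrusions thus have rate at most $Cn^{1/3}T^3$. By (B), this also bounds the mean rate of increase of $P$. Markov's inequality completes the proof. \qed

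\section{Overflow at the right end}\label{sec-over}

We keep the extra items of Section \ref{sec-loss}. Let $\calG'$ be the intersection of $\calG$ with the event in Proposition \ref{prop-loss}, and set $D=\lfloor\sqrt T\rfloor$.
Items other than those of class 2 are called {\it minor}. A {\it tight time} is a time at which a minor item is placed in the tail. By \eqref{comp}, at a tight time every hole is
shorter than $L_1$.

\subsection{Records and tight times}

\begin{lemma}\label{lem-record}
Let $N$ be a stationary $M/M/\infty$ process with arrival rate $\nu$ and unit mean holding times. For $h,u\ge1$ and any integer $j\ge0$,
\[
\p\Big(\sup_{[1,1+h]}N\ge j+\sup_{[-u,0]}N\Big)\ge\frac{h}{2(u+1+2h)}-\frac{je^{(1+h)/2}}{\sqrt\nu}.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil(u+1)/h\rceil$, and let $M_i$ be the supremum of $N$ over $[ih,(i+1)h]$. The largest of $M_0,\dots,M_{2J}$ dominates either its $J$ predecessors or its $J$ successors.
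Since $N$ is stationary and reversible,
\[
2(J+1)\,\p\big(M_0\ge\max(M_{-1},\dots,M_{-J})\big)\ge1 .
\]
After a time shift, this proves the case $j=0$.

Let $\xi$ be the number of items that arrive in $(0,1)$ and leave after time $1+h$. It is Poisson with mean at least $\nu e^{-1-h}$, and is independent of the other items. Replacing
$\xi$ by $\xi+j$ raises the first supremum by $j$ and does not affect the second. The total variation distance between the laws of $\xi$ and $\xi+j$ is at most $j/\sqrt{\E\xi}$.
\end{proof}

Let $m_1=\lceil n^{0.48}\rceil$ and $m_2=\lceil n_2^{1/4}\rceil$. For integers $2\le j\le D$, define
\[
A_j=\Big\{\sup_{[-j+1,0]}N_1\ge m_1+\sup_{[-j-2T,-j]}N_1\Big\},\qquad
B_j=\Big\{\sup_{[1,2]}N_2\ge m_2+\sup_{[-j,0]}N_2\Big\}.
\]

\begin{lemma}\label{lem-union}
We have $\p\big(\bigcup_j(A_j\cap B_j)\big)\ge c\,T^{-1}\log D$.
\end{lemma}

\begin{proof}
Since $e^D=r^{o(1)}$, Lemma \ref{lem-record} gives $\p(A_j)\ge cj/T$ and $\p(B_j)\ge c/j$. Let $j_*$ be the smallest $j$ for which $A_j$ occurs, and let $u_j=\p(j_*\le j)$, with $u_1=0$.
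Then $u_j\ge cj/T$ for $2\le j\le D$. The processes $N_1$ and $N_2$ are independent, so the probability in question is at least
\[
c\sum_{j=2}^D\frac{u_j-u_{j-1}}{j}\ge c\sum_{j=2}^{D-1}\frac{u_j}{j(j+1)}\ge\frac{c\log D}{T}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-tight}
On $\calG'\cap A_j$ there is a tight time in $[-j,0]$.
\end{lemma}

\begin{proof}
By (G1), the last item at time $-j$ was placed at some time $s>-j-T$. Let $y$ be the right end of the last minor item at time $s$ if the item placed at $s$ is of class 2, and let $y=R(-j)$
otherwise. In both cases $y$ is the right end of a minor item placed at some time $s'\in[-j-2T,-j]$. By \eqref{comp} and (G2), $R(-j)\le y+C\calN L_2$.

Suppose that there is no tight time in $[-j,0]$. Then only class 2 arrivals can increase $R$ in this interval, and so $R(t)\le y+C\calN L_2$ for all $t\in[-j,0]$.

At time $s'$ there is no free interval of length $L_1$ in $[0,y)$. Hence
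\[
P(s')\le N_1(s')+\frac{\calN L_2+Y-y}{L_1},\qquad P(t)\ge N_1(t)+\frac{Y-R(t)}{L_1}-1 .
\]
On $\calG'$ we have $P(t)\le P(s')+n^{0.4}$. It follows that $N_1(t)\le N_1(s')+Cn^{0.47}T$ for all $t\in[-j,0]$, which contradicts $A_j$.
\end{proof}

\subsection{The room for class 2 after a tight time}

Call a minor item {\it durable} if it departs after time $3$. Set $\ell=\lceil n^{0.1}\rceil L_1$. For $t\le1$, remove from $[0,R(t))$ the durable items present at time $t$. Let $\calC(t)$ be
the union of the remaining components that have length at least $\ell$. Then $\calC(t)$ contains all class 2 items, and all holes of length at least $L_2$. It can grow only when an item is
placed in the tail.

\begin{lemma}\label{lem-reset}
There is an event $\calG''\subset\calG'$ of probability at least $1-n^{-0.004}$ on which the following holds for all $2\le j\le D$. If there is a tight time in $[-j,0]$, then
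\[
|\calC(0)|\le L_2\Big(1+\sup_{[-j,0]}N_2\Big).
\]
\end{lemma}

\begin{proof}
{\it Step 1: the event $\calG''$.}
By Lemma \ref{lem-dense} and a union bound, the following holds w.o.p.
\begin{itemize}
\item[(D)] At every arrival time in $[-D,1]$, each interval of length $\ell$ in $[0,Y)$ that meets no class 2 item and contains no free interval of length $L_1$ contains a durable item.
\end{itemize}

Let $\tau$ be the first tight time in $[-D,0]$, if there is one. An {\it episode} starts at a time $s\in(\tau,0]$ when no episode is in progress and a minor item is placed in a hole $[p,b)$ of
length at least $L_2$. It ends when $[0,b)$ first contains no free interval of length $L_1$. The starting times are stopping times.

Set $\varepsilon=n^{-0.03}$ and $H=\lceil n^{0.47}T^2\rceil$. Call the episode {\it favorable} if, during $(s,s+\varepsilon]$,
\begin{itemize}
\item no class 2 item arrives or departs, and the item that starts at $b$ stays;
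\item the process $N_1$ reaches $N_1(s)+H$.
\end{itemize}
While (G2) holds, the first condition fails with probability at most $C\calN\varepsilon$. Also, $N_1-N_1(s)$ is then bounded below by a symmetric random walk, with rate $n$ in each direction, minus a
Poisson process of rate $T\sqrt n$. By the reflection principle, the second condition fails with probability at most
\[
C(H+T\sqrt n\,\varepsilon)/\sqrt{n\varepsilon}\le Cn^{-0.015}T^2 .
\]
Let $\calG''$ be the event that $\calG'$ and (D) hold, and that each of the first $\lceil\calN\rceil+1$ episodes, if it occurs, is favorable. Its complement has probability at most $Cn^{-0.005}T^3$.
We work on $\calG''$ from now on.

{\it Step 2: an invariant.}
Let $F_2(t)=F^{L_2}([0,R(t)))$, and set
\[
\Psi(t)=|\calC(t)|-L_2\big(N_2(t)+F_2(t)\big)\ge0 .
\]
We show by induction over the events in $[\tau,0]$ that, outside episodes,
\begin{equation}\label{inv}
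\Psi\le5\ell\calN,\qquad F_2\le\#\{\text{class 2 departures since }\tau\}-\#\{\text{completed episodes}\}.
\end{equation}
Note that $5\ell\calN+2\ell<L_2$. The possible events outside episodes are as follows.

(a) At a tight time, $F_2=0$. By (D), a component of $\calC$ that contains $i$ class 2 items has $i\ge1$ and length at most $iL_2+(i+1)\ell$. So $\Psi\le2\ell\calN$.

(b) A departure that leaves $R$ unchanged leaves $\calC$ unchanged and does not decrease $N_2+F_2$. It cannot increase $N_2+F_2$ either, since $\Psi<L_2$ before it and $\Psi\ge0$ after it. So $\Psi$ is
unchanged, and $F_2$ rises only if the item is of class 2, and then by one.

(c) When the last item departs, $F_2$ does not increase. Each unit lost by $N_2+F_2$ corresponds to an interval of length $L_2$ that leaves $\calC$. So $\Psi$ does not increase.

(d) Placing a class 2 item in a hole, or a minor item in a hole shorter than $L_2$, increases neither $\Psi$ nor $F_2$.

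(e) When a class 2 item is placed in the tail, $F_2=0$ and $|\calC|$ rises by at most $L_2+\ell$. So $\Psi$ rises by at most $\ell$.

Now consider an episode that starts at time $s$ in the hole $[p,b)$. Just before $s$ we have $F_2\ge1$. By \eqref{inv}, fewer than $\calN$ episodes have been completed, so this one is favorable. Also
$b-p\le(\calN+1)L_2$.

Let $F_b=F^{L_1}([0,b))$. By \eqref{comp}, $F_b(s)\le(b-p)/L_1\le Cn^{0.47}T$. During the episode and up to time $s+\varepsilon$, each class 1 arrival lowers $F_b$ by one. Each class 1 departure raises it
by at most one plus the jump of $P$. Other events raise it by at most the upward jump of $P$. Hence
\[
F_b(t)\le Cn^{0.47}T+n^{0.4}-\big(N_1(t)-N_1(s)\big).
\]
The right side is negative once $N_1$ has risen by $H$. So the episode ends by time $s+\varepsilon$, with no class 2 arrival or departure, and with the item at $b$ still present. By \eqref{comp}, all its
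placements are inside $[0,b)$.

By (D), applied at the end of the episode, $\calC$ has lost all of $[p,b)$ except for a length of at most $2\ell$. The holes to the left of $b$ contributed $\lfloor(b-p)/L_2\rfloor\ge1$ to $F_2$ before the
episode, and contribute nothing after it. To the right of $b$ there have only been departures. Losses of $F_2$ there are compensated as in (c). If $F_2$ gained $i$ units there, then $\Psi$ has changed by at
most $2\ell-iL_2$ over the episode. This forces $i=0$.

Thus an episode raises $\Psi$ by at most $2\ell$ and lowers $F_2$ by at least one. This proves the second part of \eqref{inv}. Since the last tight time there have been at most $\calN$ episodes and at most
$\calN$ events of type (e). With (a), this gives the first part.

{\it Step 3: conclusion.}
Let $\sigma$ be the last time up to $0$ at which an item is placed in the tail. By hypothesis, $\sigma\ge-j$. This time is outside episodes, and $F_2(\sigma)=0$. Therefore
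\[
|\calC(0)|\le|\calC(\sigma)|=L_2N_2(\sigma)+\Psi(\sigma)\le L_2\big(N_2(\sigma)+1\big).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop-amp}.}
Suppose that $\calG''\cap A_j\cap B_j$ occurs for some $j$, and that the added item stays until time $3$. By Lemmas \ref{lem-union} and \ref{lem-reset}, this has probability at least $cT^{-1}\log D$.

By (G4), the added item is placed at $R(0)$. Until time $3$, every class 2 item in the modified system lies either in $[M,\infty)$ or in $[0,R(0))$. In the second case it avoids the durable items that were
present at time $0$, and so it lies in $\calC(0)$. By Lemmas \ref{lem-tight} and \ref{lem-reset}, at most $1+\sup_{[-j,0]}N_2$ class 2 items fit in $\calC(0)$. The process $N_2$ is not affected by the added
item. So on $B_j$, at least $m_2-1$ items lie in $[M,\infty)$ at some time up to $2$.

The first time at which $m_2-1$ items lie in $[M,\infty)$ is a stopping time. Given the past, with probability at least $1/2$ one of these items stays for a further time $\log(m_2-1)\ge cT$. The integral in
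Proposition \ref{prop-amp} is therefore at least
\[
cT^{-1}\log D\cdot cT\ge c\log\log r .\qquad\qed
\]

\subsection{Construction of the distribution}

We use the following observation. Fix a system, and add to it an independent stream of items of total rate $\eta$. Let $\sigma$ be the last time before $0$ at which the original system is empty. If no added
item is present during $[\sigma,T]$, the two systems agree on $[0,T]$. The probability of this tends to one as $\eta\to0$, uniformly in the added sizes.

\begin{lemma}\label{lem-rare}
Fix a large $r$ and the system of Proposition \ref{prop-amp}, and let $c$ be the constant in its lower bound. Add items of size $M\ge rT+1$ at rate $\rho$. For all sufficiently small $\rho$, uniformly in $M$,
the resulting stationary system satisfies
\[
\p(R\ge M)\ge\tfrac12c\rho\log\log r .
\]
\end{lemma}

\begin{proof}
For $u\in[0,T]$, let $\sigma_u$ be the last time before $-u$ at which the original system is empty. Consider the event that an added item arrives at time $-u$, that no other added item is present during
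$[\sigma_u,0]$, and that $R(0)\ge M$. It can occur for at most one $u$. By the Mecke formula for Poisson processes and the observation above,
\[
\p(R\ge M)\ge\rho\int_0^T\big(\p(R^M(u)\ge M)-o(1)\big)\,du\qquad\text{as }\rho\to0,
\]
where the error is uniform in $u$ and $M$. Now apply Proposition \ref{prop-amp}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-neg}.}
We construct measures $\mu_0\le\mu_1\le\cdots$, each satisfying Assumption \ref{A1}, together with numbers $r_s\uparrow\infty$ and $\eta_s>0$. Let $\mu_0$ be the unit mass at $1$, and let $\eta_0=1$.

Given $\mu_{s-1}$, apply Proposition \ref{prop-amp} with $\mu=\mu_{s-1}$ and a large $r=r_s$, to be specified. Let $c_s$ be its constant, and let $\Lambda_s'$ be the rate measure of its extra items. Choose a power
of two $M_s$ so large that Lemma \ref{lem-rare} applies with $\rho_s=2^{-s}r_s/M_s\le1$. Set
\[
\mu_s=\mu_{s-1}+r_s^{-1}\big(\Lambda_s'+\rho_s\delta_{M_s}\big),
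\]
where $\delta_{M_s}$ is the unit mass at $M_s$. We take $r_s>r_{s-1}+1$, with $r_0=1$, so large that
\begin{itemize}
\item[(i)] $c_s2^{-s}\log\log r_s\ge4s$;
\item[(ii)] $\mu_s-\mu_{s-1}$ has first moment at most $2^{1-s}$;
\item[(iii)] $\mu_s-\mu_{s-1}$ has total mass at most $2^{-s}\min_{j<s}\eta_j$.
\end{itemize}
This is possible because $\Lambda_s'$ has total mass at most $r_s^{0.01}$ and first moment $o(r_s)$.

By Lemma \ref{lem-rare}, the system with rate measure $r_s\mu_s$ has $\p(R\ge M_s)\ge\frac12c_s\rho_s\log\log r_s$. By the observation above, we can choose $\eta_s>0$ so small that adding to $\mu_s$ any measure of
mass at most $\eta_s$ lowers this probability by at most a factor of two.

Let $\mu_\infty=\lim_s\mu_s$. By (ii) and (iii), it has first moment at most $3$ and total mass in $[1,2]$. Moreover, $\mu_\infty-\mu_s$ has mass at most $\eta_s$. Thus, for $\Lambda=r_s\mu_\infty$,
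\[
\E R\ge M_s\,\p(R\ge M_s)\ge\tfrac14c_s2^{-s}r_s\log\log r_s\ge s\,r_s,\qquad \E V\le3r_s .
\]
The theorem follows by taking $\pi$ to be $\mu_\infty$ divided by its total mass. \qed

\end{document}
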